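\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\varepsilon}
\def\f{{\varphi}}
\def\F{{\Phi}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\bK{{\mathbf{K}}}
\def\bL{{\mathbf{L}}}
\def\A{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\M{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Compact operators and algebras of type I]
{Compact operators on arbitrary Hilbert $C^*$-modules and algebras of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a system of seminorms on any Hilbert $C^*$-module over $\A$ and prove the following. If $\A$ is separable and of type I, then an adjointable operator between \emph{arbitrary} Hilbert $\A$-modules is $\A$-compact if and only if it maps the unit ball to a totally bounded set. Moreover, its distance to the $\A$-compact operators is a measure of noncompactness of this set. Type I is the exact boundary: under the continuum hypothesis, every $C^*$-algebra not of type I has a module on which no system of seminorms gives such a criterion. Without this hypothesis the same is proved for the Cuntz algebra $\mathcal O_2$, and hence for a subquotient of every algebra not of type I. For modules with $\aleph_1$ generators over the CAR algebra, the criterion is independent of ZFC.
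\end{abstract}

\maketitle

\section*{Introduction}

An operator between Hilbert spaces is a norm limit of finite rank operators exactly when it maps the unit ball to a totally bounded set. For Hilbert $C^*$-modules the first property defines $\A$-compact operators, while the second is far too strong. So one looks for a weaker uniform structure on the target module which restores the equivalence.

Ke\v{c}ki\'c and Lazovi\'c \cite{KL18} took the first step, for the standard module over a von Neumann algebra. Troitsky \cite{Tro} found seminorms which give the criterion over any algebra, provided that the target is countably generated. Troitsky and Fufaev \cite{TF} extended this to targets with a standard frame; see also \cite{FT24,KL24,FT26}. These theorems cover all $\A$-modules only if $\A$ is an algebra of compact operators, because any other algebra has a module without frames (\cite{Li} in the unital commutative case, \cite{AH} in general).

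In the opposite direction, Fufaev \cite{Fu21} showed that Troitsky's criterion fails for $C_0([0,\omega_1))$ as a module over itself. Recently he proved \cite{Fu26} that no system of seminorms works on a module whose algebra of $\A$-compact operators is locally unital but not unital. The coefficient algebras in his examples are nonseparable. This leaves a basic question: over which separable algebras do all Hilbert modules admit a geometric criterion of compactness? As far as we know, it was open even for $C[0,1]$.

Our main result (Theorem \ref{teo:main}) is that the dividing line is Glimm's. Over a separable algebra of type I, one explicit system of seminorms gives the criterion on all modules, together with an exact formula for the essential norm. Over any algebra not of type I, there is a module on which every system of seminorms fails. The latter statement uses the continuum hypothesis (CH). Without CH we prove it for unital properly infinite algebras, and this already shows that the type I algebras form the largest class of separable algebras which is closed under subalgebras and quotients and satisfies the criterion.

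Our counterexamples have $\aleph_1$ generators, and for this size an additional axiom is unavoidable (Corollary \ref{cor:indep}). We do not know whether larger counterexamples over the CAR algebra exist in ZFC.

Our seminorms are modelled on those of \cite{Tro}, with the Bessel-type condition replaced by a condition at states. Some change is necessary even in the type I case (Proposition \ref{prop:old}). Localization at pure states is a standard tool (cf.\ \cite{KaL}). The transfinite construction is in the tradition of \cite{Ost,AW}. It uses Elliott's one-sided intertwining and small unitary moves of vectors, as in \cite{KOS}. The observation that total boundedness is decided by countable subsets was used for this problem in \cite{Fu26}.

\medskip
Section \ref{sec:prelim} collects known facts. In Section \ref{sec:def} we define the uniform structure, state the main theorem, and show that if any seminorms work on a given module, then ours do. Section \ref{sec:typeI} treats algebras of type I by means of a Weyl criterion. Section \ref{sec:nontypeI} contains the counterexamples and completes the proof. In Section \ref{sec:hyp} we discuss the hypotheses.

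\section{Preliminaries}\label{sec:prelim}

We use \cite{Lance} for Hilbert $C^*$-modules and \cite{Ped} for $C^*$-algebras. Ideals are closed and two-sided unless stated otherwise. A \emph{subquotient} is a quotient of a $C^*$-subalgebra.

We write $\bL^*(\M,\cN)$ for the adjointable operators. The space $\bK(\M,\cN)$ of $\A$-compact operators is the closed span of the operators $\theta_{x,y}=x\<y,\cdot\>$. The algebra $\bL^*(\cN)$ is the multiplier algebra of $\bK(\cN)$, and we extend states and irreducible representations of $\bK(\cN)$ to it canonically. The unit ball of $\cN$ is $B_\cN$, and $\cN^*$ is the Banach space dual. For a state $\f$ on $\A$ put $\|x\|_\f=\f(\<x,x\>)^{1/2}$. Then
$$
|\f(\<x,y\>)|\le\|x\|_\f\|y\|_\f,\qquad \|x\|_\f\le\|x\|,\qquad \|Tx\|_\f\le\|T\|\,\|x\|_\f
$$
for adjointable $T$. If $F\in\bL^*(\M,\cN)$ and $(u_\lambda)$ is an approximate unit of $\bK(\cN)$, then
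\begin{equation}\label{eq:dist}
\dist(F,\bK(\M,\cN))^2=\lim_\lambda\|(1-u_\lambda)F\|^2=\|FF^*+\bK(\cN)\|,
\end{equation}
where the last norm is taken in $\bL^*(\cN)/\bK(\cN)$.

\begin{teo}[Kadison; see {\cite[\S2.7]{Ped}}]\label{teo:Kad}
Let $\pi$ be an irreducible representation of a $C^*$-algebra on $H$, let $E\subset H$ be finite-dimensional, $S\in B(H)$ and $\e>0$. There is an element $s$ with $\pi(s)|_E=S|_E$ and $\|s\|\le\|S\|+\e$. It can be chosen self-adjoint if $S$ is.
\end{teo}

If $S$ is a self-adjoint (or positive) contraction and $SE\subset E$, functional calculus allows us to make $s$ a self-adjoint (or positive) contraction too.

\begin{teo}\label{teo:Glimm}
A $C^*$-algebra which is not of type I has a separable subalgebra with a quotient isomorphic to the CAR algebra {\rm(}Glimm, Sakai; see \cite[Ch.~6]{Ped}{\rm)}. The Cuntz algebra $\mathcal O_2$ is a subquotient of the CAR algebra \cite{Bla,Kir}.
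\end{teo}

\begin{lem}\label{lem:link}
Let $\cN$ be a Hilbert $\A$-module.
\begin{enumerate}[\rm 1)]
\item Every $f\in\cN^*$ of norm one is a norm limit of functionals $\f(\<x,\cdot\>)$, where $x\in B_\cN$ and $\f$ is a state.
\item Every pure state of $\bK(\cN)$ has the form $k\mapsto\f(\<x,kx\>)$, where $x\in B_\cN$ and $\f$ is a pure state.
\item If $\f$ is pure and $w\in\cN$, then the functional $\f(\<w,\cdot\>)$ has norm $\|w\|_\f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=\bK(\cN\oplus\A)$ be the linking algebra. A nondegenerate representation $\sigma$ of $L$ acts on a sum $H_1\oplus H_2$. Here $\bK(\cN)$ acts on $H_1$, $\A$ acts on $H_2$, and $\sigma(\cN)$ maps $H_2$ to $H_1$. If $\f$ is the state on $\A$ given by a unit vector $\xi\in H_2$, then $\f(\<x,y\>)=(\sigma(y)\xi,\sigma(x)\xi)$.

1) Extending $f$ to $L$ with the same norm, we can write $f(y)=(\sigma(y)\xi,\eta)$ with unit vectors $\xi\in H_2$ and $\eta\in H_1$. If $x\in B_\cN$ and $f(x)>1-\delta$, then $\|\sigma(x)\xi-\eta\|^2\le2\delta$. Hence $\|f-\f(\<x,\cdot\>)\|\le\sqrt{2\delta}$.

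2), 3) Let $\sigma$ be irreducible and let $\xi\in H_2$, $\eta\in H_1$ be unit vectors. Some self-adjoint contraction in $L$ interchanges them. Its corner $x\in B_\cN$ satisfies $\sigma(x)\xi=\eta$. For 2), extend the given state to a pure state of $L$ with GNS vector $\eta$. Then $H_2\ne0$, since $\sigma(\theta_{y,y})\ne0$ for some $y$, and the hereditary subalgebra $\A$ acts irreducibly on $H_2$. So any $\xi$ will do. For 3), extend $\f$ to a pure state of $L$ with GNS vector $\xi$, and take $\eta$ in the direction of $\sigma(w)\xi$.
\end{proof}

\section{The uniform structure and the main theorem}\label{sec:def}

\begin{dfn}
Let $X=\{x_n\}$ be a sequence in $B_\cN$ and $\F=\{\f_n\}$ a sequence of states on $\A$. The pair $(X,\F)$ is \emph{escaping} if
$$
\f_n(\<x_n,y\>\<y,x_n\>)\to0\qquad\text{for every }y\in\cN.
$$
For an escaping pair consider the pseudo-metric
$$
d_{X,\F}(y,z)=\sup_n|\f_n(\<x_n,y-z\>)|.
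$$
A bounded set $Y\subset\cN$ is \emph{totally bounded} if it is so for each $d_{X,\F}$. Put
$$
\chi(Y)=\sup_{(X,\F)\text{ escaping}}\ \limsup_n\ \sup_{y\in Y}|\f_n(\<x_n,y\>)|.
$$
\end{dfn}

These pseudo-metrics come from seminorms dominated by the norm. They separate points, since one can take $x_n=0$ for $n>1$. For $\A=\C$ an escaping pair is just a weakly null sequence in $B_\cN$.

The operators $\theta_{y,y}$ span a dense subspace of $\bK(\cN)$. So a pair is escaping if and only if the positive functionals $k\mapsto\f_n(\<x_n,kx_n\>)$ on $\bK(\cN)$ are weak* null.

Call a bounded sequence $f_n\in\cN^*$ \emph{escaping} if $\sup_{\|a\|\le1}|f_n(ya)|\to0$ for every $y\in\cN$. Equivalently, $\|f_n\circ k\|\to0$ for every $k\in\bK(\cN)$. A pair is escaping if and only if the sequence $\f_n(\<x_n,\cdot\>)$ is. One direction is the Cauchy--Schwarz inequality. For the other, take $a=\<y,x_n\>/\|y\|$.

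\begin{lem}\label{lem:tb}
For a bounded set $Y\subset\cN$ the following are equivalent: $Y$ is totally bounded; $\chi(Y)=0$; every escaping sequence in $\cN^*$ tends to zero uniformly on $Y$. For $F\in\bL^*(\M,\cN)$ one has
\begin{equation}\label{eq:upper}
\chi(F(B_\M))\le\dist(F,\bK(\M,\cN)).
\end{equation}
\end{lem}

\begin{proof}
An escaping pair defines a map $y\mapsto(\f_n(\<x_n,y\>))_n$ into $c_0$, and $d_{X,\F}$ is induced by the norm of $c_0$. A bounded subset of $c_0$ is totally bounded if and only if its coordinates tend to zero uniformly. This gives the first equivalence.

Suppose an escaping sequence $f_n$ does not tend to zero uniformly on $Y$. Along a subsequence, $\sup_Y|f_n|$, and hence $\|f_n\|$, is bounded below. Normalize $f_n$ and approximate it within $1/n$ by Lemma \ref{lem:link}. We get an escaping pair which shows that $\chi(Y)>0$. The converse is clear.

Finally, an escaping sequence tends to zero uniformly on $\theta_{y,z}(B_\M)$, and hence on $K(B_\M)$ for every $K\in\bK(\M,\cN)$. So $\chi(F(B_\M))\le\|F-K\|$.
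\end{proof}

Following \cite{Fu26}, we also consider arbitrary seminorms. We require nothing of them except the criterion for endomorphisms.

\begin{dfn}
A Hilbert $\A$-module $\cN$ \emph{admits a seminorm criterion} if there is a family of seminorms on $\cN$ such that an operator $T\in\bL^*(\cN)$ is $\A$-compact if and only if $T(B_\cN)$ is totally bounded for each of them.
\end{dfn}

\begin{teo}[Main Theorem]\label{teo:main}
For a separable $C^*$-algebra $\A$ consider the following statements.
\begin{enumerate}[\rm(i)]
\item $\A$ is of type I.
\item For all Hilbert $\A$-modules $\M$, $\cN$ and all $F\in\bL^*(\M,\cN)$,
$$
\dist(F,\bK(\M,\cN))=\chi(F(B_\M)).
$$
In particular, $F$ is $\A$-compact if and only if $F(B_\M)$ is totally bounded.
\item Every Hilbert $\A$-module admits a seminorm criterion.
\item Every subquotient of $\A$ satisfies {\rm(iii)}.
\end{enumerate}
Then {\rm(i)}$\Leftrightarrow${\rm(iv)} and {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. Under CH all four statements are equivalent.
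\end{teo}

The next theorem reduces arbitrary seminorms to ours. It holds over any algebra.

\begin{teo}\label{teo:univ}
Let $p$ be a seminorm on $\cN$ such that $k(B_\cN)$ is $p$-totally bounded for every $k\in\bK(\cN)$. Then every totally bounded set $Y\subset\cN$ is $p$-totally bounded. Consequently, $\cN$ admits a seminorm criterion if and only if every $T\in\bL^*(\cN)$ with totally bounded $T(B_\cN)$ is $\A$-compact.
\end{teo}

\begin{proof}
First, $p$ is bounded on $B_\cN$. Indeed, for $x_n\in B_\cN$ put $b=\sum2^{-n}\theta_{x_n,x_n}$. By \cite[1.4.5]{Ped}, applied in the linking algebra, $2^{-n/2}x_n\in b^{1/4}(B_\cN)$ for all $n$. So $p(x_n)\ge 2^n$ cannot hold for all $n$.

Thus $S=\{f\in\cN^*:|f|\le p\}$ is bounded. By Schauder's theorem on adjoints of compact operators, $\{f\circ k:f\in S\}$ is norm precompact for each $k\in\bK(\cN)$. Suppose that $Y$ is not $p$-totally bounded. Apply the same theorem to the natural map from $\ell_1(Y)$ to the Banach space defined by $p$. We get $f_n\in S$ and $\e>0$ with $\sup_Y|f_n-f_m|\ge\e$ for $n\ne m$.

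By Lemma \ref{lem:link}, all $f_n$ are limits of multiples of functionals $\f(\<y_j,\cdot\>)$, for some sequence $y_j\in B_\cN$. Put
$$
a=\sum_j2^{-j}\theta_{y_j,y_j},\qquad u_m=a(a+1/m)^{-1}.
$$
Then $u_my_j\to y_j$, and so $\|f_n-f_n\circ u_m\|\to0$ as $m\to\infty$. Pass to a subsequence for which $f_n\circ a$ converges in norm, and put $g_n=f_{2n}-f_{2n+1}$. For each $m$ we have $\|g_n\circ u_m\|\to0$. So we can choose $l(n)\ge m(n)\to\infty$ such that
$$
\|g_n-g_n\circ d_n\|\to0,\qquad\text{where } d_n=u_{l(n)}-u_{m(n)}.
$$

We claim that $(g_n)$ is escaping. Let $k\in\bK(\cN)$. By precompactness, it suffices to show that any norm limit $g$ of a subsequence of $g_n\circ k$ is zero. Fix $x\in B_\cN$ and $\delta>0$, and put
$$
c_n=\<d_nkx,d_nkx\>,\qquad b_n=c_n(\delta+c_n)^{-1},\qquad x_n=x-xb_n\in B_\cN.
$$
For each state $\f$, the bounded increasing sequence $\f(\<kx,u_mkx\>)$ converges. Hence
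$$
0\le\delta\f(b_n)\le\f(c_n)\le\f(\<kx,d_nkx\>)\to0.
$$
So $b_n\to0$ weakly in $\A$, and $g(x_n)\to g(x)$. On the other hand,
$$
\|d_nkx_n\|^2=\|\delta^2c_n(\delta+c_n)^{-2}\|\le\delta.
$$
Along the subsequence we obtain
$$
|g(x)|=\lim|g_n(kx_n)|=\lim|g_n(d_nkx_n)|\le\sqrt\delta\,\sup_n\|g_n\|.
$$
Thus $g=0$, which proves the claim. Since $\sup_Y|g_n|\ge\e$, Lemma \ref{lem:tb} shows that $Y$ is not totally bounded. The last assertion follows from the first one and (\ref{eq:upper}).
\end{proof}

The seminorms of \cite{Tro} satisfy the hypothesis of this theorem \cite[Theorem 2.4]{TF}. So, by \cite[Theorem 3.5]{TF}, our criterion also holds over any algebra when $\cN$ has a standard frame.

\section{The case of type I algebras}\label{sec:typeI}

The positive part of the main theorem follows from a version of Weyl's criterion for the essential spectrum.

\begin{teo}\label{teo:Weyl}
Let $\A$ be of type I, and let each ideal of $\A$ be countably generated as an ideal {\rm(}for example, let $\A$ be separable{\rm)}. Let $\cN$ be any Hilbert $\A$-module, and let $D\in\bL^*(\cN)$ be positive and not invertible modulo $\bK(\cN)$. Then there is a weak* null sequence of pure states $\psi_n$ on $\bK(\cN)$ with $\psi_n(D)\to0$.
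\end{teo}

\begin{proof}
The algebra $\mathcal K=\bK(\cN)$ is Morita equivalent to an ideal of $\A$. So it is of type I \cite{HRW}, and the two algebras have isomorphic lattices of ideals \cite[Ch.~3]{RW}. In particular, each chain of ideals of $\mathcal K$ contains an increasing sequence whose union has the same closure.

Call an ideal $I\subset\mathcal K$ \emph{regular} if there are $k\in\mathcal K_+$ and $\delta>0$ such that $\psi(D+k)\ge\delta$ for all pure states $\psi$ vanishing on $I$. Call such $k$ a \emph{witness} for $I$. The ideal $\mathcal K$ is regular. The zero ideal is not, because $D+k$ is never invertible and the sum of the irreducible representations of $\mathcal K$ is faithful on $\bL^*(\cN)$. We will use the following observation.

\smallskip\noindent
$(*)$ \emph{Let $k$ be a witness for $I$. If states $\psi_n$ satisfy $\psi_n(D+k)\to0$ and tend to zero pointwise on $I$, then they are weak* null on $\mathcal K$.}

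\smallskip
Indeed, put $S=(1-(D+k)/\delta)_+$. Every irreducible representation vanishing on $I$ annihilates $S$, so $S\mathcal K\subset I$. Also $(1-S)^2\le(D+k)/\delta$. By the Cauchy--Schwarz inequality, $\psi_n(b)=\psi_n(Sb)+o(1)\to0$ for all $b\in\mathcal K$.

Suppose that the conclusion of the theorem fails.

\emph{Step 1. There is a maximal non-regular ideal.} Let $I$ be the closure of the union of a chain of non-regular ideals. Choose $I_1\subset I_2\subset\cdots$ in the chain with union dense in $I$. Suppose $k$ is a witness for $I$. Since $I_n$ is not regular, there is a pure state $\psi_n$ vanishing on $I_n$ with $\psi_n(D+k)<1/n$. By $(*)$ this sequence satisfies the conclusion of the theorem, contrary to our assumption. So $I$ is not regular, and Zorn's lemma applies. From now on $I$ denotes a maximal non-regular ideal.

\emph{Step 2. The algebra $\mathcal K/I$ is prime.} Otherwise there are ideals $J_1,J_2\supsetneq I$ with $J_1J_2\subset I$. They have witnesses $k_1$, $k_2$. Each irreducible representation vanishing on $I$ vanishes on $J_1$ or on $J_2$. Hence $k_1+k_2$ is a witness for $I$, which is impossible.

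\emph{Step 3.} A nonzero algebra of type I has a nonzero commutative hereditary subalgebra \cite[\S6.1]{Ped}. In the prime algebra $\mathcal K/I$ this subalgebra is prime, so it is spanned by a projection $q$. The state defined by $qbq=\omega(b)q$ gives an irreducible representation of $\mathcal K/I$ in which $q$ has rank one. It is faithful by primeness. So we have an irreducible representation $\pi$ of $\mathcal K$ on a space $H$, with kernel $I$, whose image contains $K(H)$.

The ideal $J=\pi^{-1}(K(H))$ is strictly larger than $I$, so it has a witness $k$. We claim that $0$ is in the essential spectrum of $\pi(D+k)$. Otherwise $\pi(D+k+k')\ge\delta'>0$ for some $k'\in J_+$. Then $(\delta'-D-k-k')_+\mathcal K\subset\ker\pi=I$, and $k+k'$ is a witness for $I$.

So there is an orthonormal sequence in $H$ whose vector states $\psi_n$ satisfy $\psi_n(D+k)\to0$. These states are pure and tend to zero on $J$. By $(*)$ they satisfy the conclusion of the theorem, a contradiction.
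\end{proof}

\begin{cor}\label{cor:formula}
If $\A$ is as in Theorem \ref{teo:Weyl}, then statement {\rm(ii)} of Theorem \ref{teo:main} holds.
\end{cor}

\begin{proof}
Let $r=\dist(F,\bK(\M,\cN))$. By (\ref{eq:upper}) we may assume $r>0$. By (\ref{eq:dist}), the operator $D=|FF^*-r^2|$ is not invertible modulo $\bK(\cN)$. Take $\psi_n$ from Theorem \ref{teo:Weyl} and write $\psi_n=\f_n(\<x_n,\cdot\,x_n\>)$ as in Lemma \ref{lem:link}. The resulting pair is escaping, and $|\psi_n(FF^*)-r^2|\le\psi_n(D)\to0$. Since $\f_n$ is pure, part 3) of Lemma \ref{lem:link} gives
$$
\sup_{m\in B_\M}|\f_n(\<x_n,Fm\>)|=\|F^*x_n\|_{\f_n}=\psi_n(FF^*)^{1/2}\to r.
$$
Thus $\chi(F(B_\M))\ge r$.
\end{proof}

\section{The case of algebras not of type I}\label{sec:nontypeI}

Taking $D=0$ in Theorem \ref{teo:Weyl}, we see that over a separable type I algebra a nonunital $\bK(\cN)$ always has a weak* null sequence of states. Our aim is the opposite statement.

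\begin{teo}[CH]\label{teo:CH}
Let $\cC$ be a separable unital $C^*$-algebra with an irreducible representation $\pi$ on $H$ such that $\pi(\cC)\cap K(H)=0$. Then there is a Hilbert $\cC$-module $\cN_0$ with $\aleph_1$ generators such that $\bK(\cN_0)$ is not unital and has no weak* null sequence of states.
\end{teo}

We write $a\theta$ for $\pi(a)\theta$. Fix a unit vector $\xi\in H$ and consider the closed right ideal
$$
R=\{x\in\cC:x^*\xi=0\}
$$
as a Hilbert $\cC$-module, with $\<x,y\>=x^*y$. Fix a dense sequence $r_1,r_2,\dots$ in $R$.

The algebra $\bK(R)$ is $R\cap R^*$, acting by left multiplication. It is not unital. Indeed, let $q$ be its unit, so that $q\xi=0$. For any $\theta\perp\xi$, Theorem \ref{teo:Kad} gives $x\in R$ with $x\theta=\theta$, whence $q\theta=qx\theta=\theta$. So $\pi(1-q)$ has rank one, which is impossible.

Let $G$ be the group of unitaries $u\in\cC$ with $u\xi=\xi$. It acts on $R$ by left multiplication. Let $\cV$ be the set of pointwise norm limits of sequences from $G$. The elements of $\cV$ are module maps $R\to R$ preserving inner products; they need not be surjective or adjointable. The set $\cV$ is closed under composition and under pointwise limits.

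The module $\cN_0$ will be the union of a chain of copies of $R$, with connecting maps from $\cV$. We need three lemmas, none of which uses CH.

\begin{lem}\label{lem:local}
Let $E\subset H$ be finite-dimensional and let $U$ be a unitary operator on $E$. Let $Z\subset\cC$ be a finite set with $\|z^*\theta\|<\delta$ for all $z\in Z$ and all unit vectors $\theta\in E$. Then there is a unitary $w\in\cC$ with $\pi(w)|_E=U$ and $\|wz-z\|\le4\delta$ for $z\in Z$.
\end{lem}

\begin{proof}
Let $L=\{a\in\cC:aE=0\}$. By Theorem \ref{teo:Kad}, each $z^*$ with $z\in Z$ is at distance less than $\delta$ from $L$. The closed left ideal $L$ has a right approximate unit $(v_\lambda)$ of positive contractions. For large $\lambda$, the element $e=1-v_\lambda$ satisfies $\|ez\|=\|z^*e\|<\delta$ for all $z\in Z$. It acts as the identity on $E$.

Write $U=\exp(iS)$ with $S=S^*$ and $\|S\|<4$. Choose $s=s^*\in\cC$ with $\pi(s)|_E=S$ and $\|s\|\le4$. Then $w=\exp(i\,ese)$ restricts to $U$ on $E$. Since $|\exp(it)-1|\le|t|$, we have $\|(w-1)z\|\le\|esez\|\le4\delta$.
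\end{proof}

Call a pair $(X,\F)$ \emph{trivial} if $\|x_n\|_{\f_n}\to0$.

\begin{lem}\label{lem:kill}
For every nontrivial escaping pair $(X,\F)$ in $R$ there is $V\in\cV$ such that $(VX,\F)$ is not escaping.
\end{lem}

\begin{proof}
Passing to a subsequence, assume $\|x_n\|_{\f_n}\ge\e>0$ for all $n$. If $a\xi=0$, then $a^*\in R$. Since the pair is escaping, we get
\begin{equation}\label{eq:esc}
\|ax_n\|_{\f_n}\to0\qquad\text{whenever } a\in\cC,\ a\xi=0.
\end{equation}
Fix a unit vector $\eta\perp\xi$ and an element $y\in\cC$ with $0\le y\le1$, $y\xi=0$ and $y\eta=\eta$. Then $y\in R$. We will move a subsequence of $X$ to a place where $y$ detects it.

Put $\delta_k=2^{-k}$. Starting with $u_0=1$ and $Z_0=\emptyset$, we construct $u_k\in G$ and increasing finite sets $Z_k\subset R$ such that the vector $\eta_k=u_k^*\eta$ satisfies
\begin{equation}\label{eq:ind}
\|z^*\eta_k\|<\delta_k\qquad(z\in Z_k).
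\end{equation}
Note that $\eta_k\perp\xi$. Suppose $u_k$ and $Z_k$ are given.

By (\ref{eq:ind}) and Lemma \ref{lem:local}, there is a unitary $v_k\in\cC$ which interchanges $\xi$ and $\eta_k$ and satisfies $\|v_kz-z\|\le4\delta_k$ for $z\in Z_k$. Put $c=u_k^*yu_k$. Then
$$
c\xi=0,\qquad c\eta_k=\eta_k,\qquad (1-y)u_kv_k\xi=0.
$$
By (\ref{eq:esc}) we can choose $n=n_k$, larger than the indices chosen before, with
\begin{equation}\label{eq:nk}
\|cx_n\|_{\f_n}<\delta_k,\qquad\|(1-y)u_kv_kx_n\|_{\f_n}<\delta_k.
\end{equation}
The element $z_k=(1-c)x_n$ satisfies $z_k^*\xi=z_k^*\eta_k=0$. Put $Z_{k+1}=Z_k\cup\{z_k,r_{k+1}\}$.

The positive element $a=\sum_{z\in Z_{k+1}}zz^*$ annihilates $\xi$. Since $\pi(\cC)$ embeds unitally in the Calkin algebra, $0$ is in the essential spectrum of $\pi(a)$. So there is a unit vector $\eta'$, orthogonal to $\xi$ and $\eta_k$, with $\|z^*\eta'\|<\delta_{k+1}$ for all $z\in Z_{k+1}$. Apply Lemma \ref{lem:local} to the span of $\xi,\eta_k,\eta'$, the set $Z_k\cup\{z_k\}$ and $\delta=2\delta_k$. We get a unitary $w_k\in\cC$ with
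$$
w_k\xi=\eta_k,\qquad w_k\eta_k=\eta',\qquad w_k\eta'=\xi,
$$
and $\|w_kz-z\|\le8\delta_k$ for $z\in Z_k\cup\{z_k\}$. Put $u_{k+1}=u_kv_kw_k$. Then $u_{k+1}\xi=\xi$ and $u_{k+1}\eta'=\eta$. So $u_{k+1}\in G$, $\eta_{k+1}=\eta'$, and (\ref{eq:ind}) holds for $k+1$. This completes the induction.

We have $\|u_{k+1}z-u_kz\|\le12\delta_k$ for $z\in Z_k$. Hence $u_k$ converges pointwise on $R$ to some $V\in\cV$, and
$$
\|Vz_k-u_kv_kz_k\|\le\|w_kz_k-z_k\|+\sum_{j>k}12\delta_j\le20\delta_k.
$$
Let $n=n_k$. Both $V$ and $u_kv_k$ preserve inner products, and $\|x_n-z_k\|_{\f_n}<\delta_k$. So $\|Vx_n-u_kv_kx_n\|_{\f_n}\le22\delta_k$. By (\ref{eq:nk}), $\|yu_kv_kx_n\|_{\f_n}\ge\e-\delta_k$. Therefore
$$
\f_n(\<Vx_n,y\>\<y,Vx_n\>)^{1/2}=\|yVx_n\|_{\f_n}\ge\e-23\delta_k,
$$
and $(VX,\F)$ is not escaping.
\end{proof}

\begin{lem}\label{lem:limit}
For any $W_1,W_2,\ldots\in\cV$ there are $U_1,U_2,\ldots\in\cV$ with $U_{m+1}W_m=U_m$ for all $m$.
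\end{lem}

\begin{proof}
Write $W_{n,m}=W_{n-1}\cdots W_m$ and $W_{m,m}=1$. Choose $u_n\in G$ with $\|W_nz-u_nz\|<2^{-n}$ for all $z=W_{n,m}r_j$ with $m,j\le n$. Put $g_1=1$ and $g_{n+1}=g_nu_n^{-1}$. Then
$$
\|g_{n+1}W_{n+1,m}r_j-g_nW_{n,m}r_j\|<2^{-n}\qquad(m,j\le n).
$$
So the pointwise limits $U_m=\lim_ng_nW_{n,m}$ exist and have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:CH}]
Consider all triples $(\beta,X,\F)$, where $\beta<\omega_1$, $X$ is a sequence in $B_R$ and $\F$ is a sequence of states on $\cC$. By CH there are $\aleph_1$ of them. List them with indices $\a<\omega_1$ so that each occurs uncountably often.

We define by recursion maps $V_{\a\beta}\in\cV$, $\beta\le\a<\omega_1$, with $V_{\a\a}=1$ and $V_{\gamma\a}V_{\a\beta}=V_{\gamma\beta}$. Let $(\beta,X,\F)$ be the triple with index $\a$. If $\beta\le\a$ and $(V_{\a\beta}X,\F)$ is a nontrivial escaping pair in $R$, let $V_{\a+1,\a}$ be the map which Lemma \ref{lem:kill} provides for this pair. Otherwise put $V_{\a+1,\a}=1$. At a limit ordinal $\lambda$, choose $\a_m\uparrow\lambda$, apply Lemma \ref{lem:limit} to $W_m=V_{\a_{m+1},\a_m}$, and put $V_{\lambda\beta}=U_mV_{\a_m\beta}$ for $\beta\le\a_m$.

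Let $\cN_0$ be the direct limit. It is an increasing union of submodules $R_\a\cong R$. Each countable subset lies in some $R_\a$, so $\cN_0$ is complete. It is generated by $\aleph_1$ elements.

Suppose $\bK(\cN_0)$ is unital. Then $\|1-k\|<1$ for some finite sum $k=\sum\theta_{y_i,z_i}$. All $y_i,z_i$ lie in some $R_\a$, and $k$ restricts to an invertible element of $\bK(R_\a)$. This is impossible, as $\bK(R)$ is not unital.

Every escaping pair in $\cN_0$ is trivial. Indeed, its sequence lies in some $R_\beta$, and the corresponding triple has an index $\a\ge\beta$. The pair is escaping in $R_\a$. If it were nontrivial, it would not be escaping in $R_{\a+1}$.

Finally, suppose $\psi_n$ is a weak* null sequence of states on $\bK(\cN_0)$. The right ideal $R$ has a left approximate unit consisting of positive contractions $v\in R$, and $\theta_{v,v}x=v^2x$. Hence $\bK(\cN_0)$ has a (not necessarily increasing) approximate unit consisting of operators $\theta_{x,x}$ with $\|x\|\le1$. Choose such operators $t_n=\theta_{x_n,x_n}$ with $\psi_n(t_n)>1-1/n$. The formula
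$$
\f_n(a)=\psi_n(\theta_{x_na,x_n})/\psi_n(t_n)
$$
defines a state on $\cC$. For $T\in\bL^*(\cN_0)$ the Cauchy--Schwarz inequality gives
$$
\f_n(\<x_n,Tx_n\>)=\psi_n(t_nTt_n)/\psi_n(t_n)=\psi_n(T)+o(1).
$$
So $(\{x_n\},\{\f_n\})$ is an escaping pair with $\|x_n\|_{\f_n}\to1$, a contradiction.
\end{proof}

\begin{cor}[CH]\label{cor:CH}
Every $C^*$-algebra $\A$ which is not of type I has a Hilbert module $\cN$ admitting no seminorm criterion. If $\A$ is separable, $\cN$ can be taken with $\aleph_1$ generators.
\end{cor}

\begin{proof}
Let $\tilde\A$ be $\A$ if $\A$ is unital, and its unitization otherwise. Take the subalgebra from Theorem \ref{teo:Glimm} and add the unit of $\tilde\A$. We get a separable unital $\cC\subset\tilde\A$ which maps onto the CAR algebra. So Theorem \ref{teo:CH} applies and gives a $\cC$-module $\cN_0$. Put
$$
\cN=\cN_0\otimes_\cC\A,\qquad j(T)=T\otimes1\quad(T\in\bL^*(\cN_0)).
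$$
The homomorphism $j$ is injective, because $\cC$ acts faithfully on $\A$. For an approximate unit $(u_\lambda)$ of $\bK(\cN_0)$ we have $j(u_\lambda)\to1$ pointwise on $\cN$.

The ideal $I=\cC\cap\A$ has codimension at most one in $\cC$. Let $J=\bK(\cN_0I)$, an ideal of $\bK(\cN_0)$. Then $j(J)\subset\bK(\cN)$, since $j(\theta_{xab^*,y})=\theta_{x\otimes a,y\otimes b}$ for $a,b\in I$. The quotient $\bK(\cN_0)/J$ is the algebra of compact operators on the Hilbert space $\cN_0/\cN_0I$ (possibly zero). This space is finite-dimensional, since otherwise $\bK(\cN_0)$ would have a weak* null sequence of states. So there is $k=k^*\in\bK(\cN_0)$ such that $S=1-k$ satisfies $S\,\bK(\cN_0)\subset J$. Put $T=j(S)$.

If $T$ were $\A$-compact, then $\|(1-u_\lambda)S\|=\|(1-j(u_\lambda))T\|\to0$. Then $S\in\bK(\cN_0)$ and $\bK(\cN_0)$ would be unital. So $T$ is not $\A$-compact.

Now let $(X,\F)$ be an escaping pair in $\cN$. The positive functionals
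$$
b\mapsto\f_n(\<x_n,j(SbS)x_n\>)
$$
on $\bK(\cN_0)$ are weak* null, because $j(SbS)\in\bK(\cN)$. Their norms are $\|Tx_n\|_{\f_n}^2$. These norms tend to zero, since otherwise a normalized subsequence would be a weak* null sequence of states. As $|\f_n(\<x_n,Ty\>)|\le\|Tx_n\|_{\f_n}\|y\|$, we get $\chi(T(B_\cN))=0$. It remains to apply Theorem \ref{teo:univ}.
\end{proof}

For properly infinite algebras CH is not needed, and even nonlinear uniform structures are excluded.

\begin{teo}\label{teo:O2}
Let $\A$ be a nonzero unital $C^*$-algebra containing two isometries with orthogonal ranges, for example $\mathcal O_2$. There is a Hilbert $\A$-module $\cN$ with the following properties. Its identity operator is not $\A$-compact, but $B_\cN$ is totally bounded in every uniform structure in which all sets $k(B_\cN)$, $k\in\bK(\cN)$, are totally bounded.
\end{teo}

\begin{proof}
There is a sequence of isometries $s_i\in\A$ with orthogonal ranges. The map $(a_i)\mapsto\sum s_ia_i$ from $\ell_2(\A)$ to $\A$ preserves inner products. By Kasparov's stabilization theorem, every countably generated module therefore embeds in $\A$.

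Construct an increasing chain of countably generated modules $\cN_\a$, $\a<\omega_1$, starting from $\ell_2(\A)$. Let $\cN_{\a+1}$ be a copy of $\ell_2(\A)$ which contains $\cN_\a$ inside its first summand. At limit ordinals take the completion of the union. Let $\cN=\bigcup_\a\cN_\a$. Since $\bK(\ell_2(\A))$ is not unital, neither is $\bK(\cN)$, by the argument in the proof of Theorem \ref{teo:CH}.

Each countable subset of $B_\cN$ lies in $z\A$ for some $z$ with $\<z,z\>=1$, and hence in $\theta_{z,z}(B_\cN)$. So it is totally bounded in the given structure. A set which is not totally bounded contains an infinite uniformly discrete sequence. Thus $B_\cN$ is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
The implication (i)$\Rightarrow$(ii) is Corollary \ref{cor:formula} together with Lemma \ref{lem:tb}, and (ii)$\Rightarrow$(iii) is evident. Subquotients of separable type I algebras are separable and of type I, so (i)$\Rightarrow$(iv). If $\A$ is not of type I, then $\mathcal O_2$ is a subquotient of $\A$ by Theorem \ref{teo:Glimm}, and (iv) fails by Theorem \ref{teo:O2}. Under CH, Corollary \ref{cor:CH} gives (iii)$\Rightarrow$(i).
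\end{proof}

\section{The role of the hypotheses}\label{sec:hyp}

Separability cannot simply be omitted in (i)$\Rightarrow$(iii), as the example $C_0([0,\omega_1))$ shows \cite{Fu26}. Here we discuss CH, the restriction to operators, and the choice of seminorms.

Recall that $\mathfrak p$ is the least cardinality of a family of subsets of $\N$ such that all finite intersections are infinite, but no infinite set is contained, up to a finite set, in every member. Martin's axiom together with the negation of CH implies $\mathfrak p>\aleph_1$ \cite{Blass}.

\begin{prop}\label{prop:MA}
Let $\A$ be separable with a faithful tracial state $\tau$, and let $\cN$ be generated by fewer than $\mathfrak p$ elements. Then $F\in\bL^*(\M,\cN)$ is $\A$-compact if and only if $F(B_\M)$ is totally bounded.
\end{prop}

\begin{proof}
Let $\|F\|\le1$ and $r=\dist(F,\bK(\M,\cN))>0$. By Lemma \ref{lem:tb} it suffices to find an escaping sequence $f_n\in\cN^*$ with $\|f_n\circ F\|\not\to0$. Let $H$ be the Hilbert space completion of $\cN$ in $\|\cdot\|_\tau$, and let $H'$ be the closure of $F(\M)$ in $H$. Since $\tau$ is a trace, right multiplication by $a\in\A$ extends to an operator on $H$ of norm at most $\|a\|$. Its adjoint is right multiplication by $a^*$.

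Suppose first that $H'$ is not separable. Choose recursively $m_\a\in B_\M$, $\a<\omega_1$, so that $Fm_\a$ is not in the closed span $H_\a$ of the sets $(Fm_\beta)\A$, $\beta<\a$. The projections $Q_\a$ onto $H_{\a+1}\ominus H_\a$ are mutually orthogonal and commute with the right action. There are $\e>0$ and distinct $\a_n$ with $\|Q_{\a_n}Fm_{\a_n}\|\ge\e$. Let $\zeta_n$ be the unit vector in the direction of $Q_{\a_n}Fm_{\a_n}$, and put $f_n(y)=(y,\zeta_n)$. Then $\|f_n\circ F\|\ge\e$. The sequence is escaping, because $|f_n(ya)|\le\|Q_{\a_n}y\|\,\|a\|$.

Now let $H'$ be separable. Consider the functionals $f_{\zeta,a}(y)=(ya,\zeta)$, where $\zeta\in H'$, $a\in\A$, $\|\zeta\|\le1$ and $\|a\|_\tau\le1$. Since $\|f_{\zeta,a}\|\le\|\zeta\|\|a\|_\tau$, they form a bounded norm separable set. Let $\mathcal D$ be a countable dense subset of it. For a finite set $Z$ of generators of $\cN$ and $m\in\N$, put
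$$
\mathcal D_{Z,m}=\Big\{f\in\mathcal D:\ \|f\circ F\|>r^4/4,\ \ \sup_{\|c\|\le1}|f(zc)|<1/m\ \text{ for } z\in Z\Big\}.
$$
We show that this set is nonempty. Choose $u\in\bK(\cN)$ with $0\le u\le1$ and $\|(1-u)FF^*z\|<1/m$ for $z\in Z$. We have $\|FF^*(1-u)\|\ge\|(1-u)F\|^2\ge r^2$. So for some $x\in B_\cN$ the element $v=FF^*(1-u)x\in F(B_\M)$ has norm greater than $r^2/2$. Also $\|\<v,z\>\|<1/m$ for $z\in Z$. Since $\tau$ is faithful, there is $a$ with $\|a\|_\tau\le1$ and $\|va\|_\tau>r^2/2$. The functional $f_{va,a}(y)=\tau(a^*\<v,y\>a)$ satisfies both strict inequalities, and so does a nearby element of $\mathcal D$.

The sets $\mathcal D_{Z,m}$ are directed downwards and have empty intersection, so each is infinite. There are fewer than $\mathfrak p$ of them. Hence some infinite subset $\{f_n\}\subset\mathcal D$ is contained in each of them up to a finite set. This is the required sequence.
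\end{proof}

Together with Corollary \ref{cor:CH} this gives the following.

\begin{cor}\label{cor:indep}
Let $\A$ be the CAR algebra. The statement that every Hilbert $\A$-module with $\aleph_1$ generators admits a seminorm criterion is independent of ZFC, provided ZFC is consistent.
\end{cor}

Next we show that the Main Theorem has no analogue for arbitrary bounded sets. A bounded set $Y\subset\cN$ is \emph{$\A$-precompact} \cite{FT26} if for each $\e>0$ there is $k\in\bK(\cN)$ with $\|y-ky\|<\e$ on $Y$. The use of almost disjoint families below goes back to \cite{Li}.

\begin{prop}\label{prop:sets}
Let $\A$ be any $C^*$-algebra. Every Hilbert $\A$-module has a uniform structure in which a bounded set is totally bounded exactly when it is $\A$-precompact if and only if $\A$ is isomorphic to an algebra of compact operators.
\end{prop}

\begin{proof}
Over an algebra of compact operators every module has a standard frame (see \cite[Proposition 3.4]{AH}). On such modules the structure of \cite{Tro} has the required property \cite[Theorem 4.7]{FT26}.

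Any other algebra contains $h\ge0$ whose spectrum has distinct points $t_n\to t>0$ \cite[4.7.20]{Dix}. Passing to a subsequence, choose continuous functions $f_n,g_n,g$ on $[0,\infty)$ with values in $[0,1]$ as follows. The $g_n$ have disjoint supports in $(t/2,\infty)$, $f_ng_n=f_n$, $f_n(t_n)=1$, $g(0)=0$, and $g=1$ on $[t/2,\infty)$. Let $\mathcal S$ be an infinite maximal almost disjoint family of infinite sets covering $\N$. The formulas
$$
\<z_S,z_S\>=g(h)^2,\qquad\<z_S,z_{S'}\>=\sum_{n\in S\cap S'}g_n(h)^2\quad(S\ne S')
$$
give a kernel which is positive semidefinite at each point of the spectrum of $h$. So they define a Hilbert $\A$-module with generators $z_S$, $S\in\mathcal S$.

The element $y_n=z_Sf_n(h)$, where $n\in S$, does not depend on $S$. It has norm one and is orthogonal to $z_{S'}$ if $n\notin S'$. Finitely many members of $\mathcal S$ never cover $\N$, so $Y=\{y_n\}$ is not $\A$-precompact. But each set $\{y_n:n\in S\}$ is $\A$-precompact, and by maximality every infinite subset of $Y$ meets one of these sets infinitely often. So $Y$ is totally bounded in any structure in which $\A$-precompact sets are.
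\end{proof}

Finally, recall the seminorms of \cite{Tro}. A sequence $x_i\in B_\cN$ is \emph{admissible} if, for each $x\in\cN$, the series $\sum_i\<x,x_i\>\<x_i,x\>$ converges in norm and its sum is at most $\<x,x\>$. Together with states $\f_k$ it defines the seminorm
\begin{equation}\label{eq:old}
\nu(x)^2=\sup_k\sum_{i\ge k}|\f_k(\<x,x_i\>)|^2.
\end{equation}

\begin{prop}\label{prop:old}
Let $H$ be a separable infinite-dimensional Hilbert space. Over the separable type I algebra $\A=K(H)+\C1$ there is a Hilbert module whose identity operator is not $\A$-compact, although its unit ball is totally bounded for all seminorms {\rm(\ref{eq:old})}.
\end{prop}

\begin{proof}
By Zorn's lemma there is an infinite maximal family of isometries $v_\a\in B(H)$ with $v_\a^*v_\beta$ compact for $\a\ne\beta$ (cf.\ \cite{Wof}). Let $\cN\subset B(H)$ be the closed span of $K(H)$ and all $v_\a$, with $\<x,y\>=x^*y$. The Hilbert space $\cN/K(H)$ is infinite-dimensional, so the identity of $\cN$ is not $\A$-compact.

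If $w\in B(H)$ and all $v_\a^*w$ are compact, then $w$ is compact. Otherwise $wc$ is an isometry for some $c\in B(H)$, contrary to maximality.

Let $\{x_i\}$ be admissible. Testing on rank one projections gives $\sum x_ix_i^*\le1$. We claim that this series converges in norm. If not, there are $\e>0$ and sums $S_j$ of its terms over successive disjoint blocks with $\|S_j\|>\e$. Choose $\zeta_j\in H$ with $\|\zeta_j\|^2>\e$ and $(\cdot,\zeta_j)\zeta_j\le S_j$. Let $(e_j)$ be an orthonormal basis of $H$. The operator $w:e_j\mapsto\zeta_j$ is bounded and not compact. But if $P_m$ is the projection onto the span of $\{e_j:j\ge m\}$, then admissibility gives
$$
\|v_\a^*wP_m\|^2\le\Big\|\sum_{j\ge m}v_\a^*S_jv_\a\Big\|\to0.
$$
So all $v_\a^*w$ are compact, a contradiction.

For $x\in B_\cN$, the terms with $i>m$ contribute at most $\|\sum_{i>m}x_ix_i^*\|$ to (\ref{eq:old}), and this tends to zero. The remaining terms involve only finitely many bounded functionals. Hence $B_\cN$ is $\nu$-totally bounded.
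\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} C.~Akemann, N.~Weaver, Consistency of a counterexample to Naimark's problem, Proc. Natl. Acad. Sci. USA 101 (2004), 7522--7525.

\bibitem{AH} M.~B.~Asadi, Z.~Hassanpour-Yakhdani, The universal frame characterization of $C^*$-algebras, arXiv:2611.32953.

\bibitem{Bla} B.~Blackadar, Nonnuclear subalgebras of $C^*$-algebras, J. Operator Theory 14 (1985), 347--350.

\bibitem{Blass} A.~Blass, Combinatorial cardinal characteristics of the continuum, in: Handbook of Set Theory, Springer, 2010.

\bibitem{Dix} J.~Dixmier, $C^*$-Algebras, North-Holland, 1977.

\bibitem{Fu21} D.~V.~Fufaev, A Hilbert $C^*$-module with extremal properties, arXiv:2107.03782.

\bibitem{Fu26} D.~V.~Fufaev, Locally unital $C^*$-algebras and limitations of seminorm criteria for compact operators, arXiv:2610.39164.

\bibitem{FT24} D.~Fufaev, E.~Troitsky, A new uniform structure for Hilbert $C^*$-modules, arXiv:2402.18261.

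\bibitem{FT26} D.~Fufaev, E.~Troitsky, Banach-compact operators, $\A$-precompactness, and frames in Hilbert $C^*$-modules, arXiv:2604.23782.

\bibitem{HRW} A.~an Huef, I.~Raeburn, D.~P.~Williams, Properties preserved under Morita equivalence of $C^*$-algebras, Proc. Amer. Math. Soc. 135 (2007), 1495--1503.

\bibitem{KaL} J.~Kaad, M.~Lesch, A local global principle for regular operators in Hilbert $C^*$-modules, J. Funct. Anal. 262 (2012), 4540--4569.

\bibitem{KL18} D.~Ke\v{c}ki\'c, Z.~Lazovi\'c, Compact and ``compact'' operators on the standard Hilbert module over a $W^*$-algebra, arXiv:1610.06956.

\bibitem{KL24} D.~Ke\v{c}ki\'c, Z.~Lazovi\'c, Measures of noncompactness in Hilbert $C^*$-modules, arXiv:2409.02514.

\bibitem{Kir} E.~Kirchberg, On subalgebras of the CAR-algebra, J. Funct. Anal. 129 (1995), 35--63.

\bibitem{KOS} A.~Kishimoto, N.~Ozawa, S.~Sakai, Homogeneity of the pure state space of a separable $C^*$-algebra, Canad. Math. Bull. 46 (2003), 365--372.

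\bibitem{Lance} E.~C.~Lance, Hilbert $C^*$-Modules, Cambridge Univ. Press, 1995.

\bibitem{Li} H.~Li, A Hilbert $C^*$-module admitting no frames, Bull. Lond. Math. Soc. 42 (2010), 388--394.

\bibitem{Ost} A.~J.~Ostaszewski, On countably compact, perfectly normal spaces, J. London Math. Soc. (2) 14 (1976), 505--516.

\bibitem{Ped} G.~K.~Pedersen, $C^*$-Algebras and Their Automorphism Groups, Academic Press, 1979.

\bibitem{RW} I.~Raeburn, D.~P.~Williams, Morita Equivalence and Continuous-Trace $C^*$-Algebras, Amer. Math. Soc., 1998.

\bibitem{Tro} E.~Troitsky, Geometric essence of ``compact'' operators on Hilbert $C^*$-modules, J. Math. Anal. Appl. 485 (2020), 123842; arXiv:1810.02792.

\bibitem{TF} E.~V.~Troitsky, D.~V.~Fufaev, Compact operators and uniform structures in Hilbert $C^*$-modules, Funct. Anal. Appl. 54 (2020), 287--294.

\bibitem{Wof} E.~Wofsey, $P(\omega)/\mathrm{fin}$ and projections in the Calkin algebra, Proc. Amer. Math. Soc. 136 (2008), 719--726.

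\end{thebibliography}

\end{document}
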